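\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label={\rm(\alph*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cdeg}{c_{\mathrm{deg}}}

\begin{document}

\title{The Optimal Constant in the $p$-Adic Riemann Existence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact amount by which a $p$-adic annulus must be shrunk so that
every finite \'etale covering with local degrees at most $d$ becomes a disjoint
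union of Kummer coverings. For coverings of degree $d$ the optimal amount is
asymptotic to $d\log_p d$, with equality when $d$ is a power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Every finite unramified covering of a complex annulus is a disjoint union of
Kummer coverings $z\mapsto z^m$. Over a $p$-adic field this is false. By the
$p$-adic Riemann existence theorem it becomes true once a collar is removed from
each end of the annulus, and the width of the collars is bounded in terms of the
degree of the covering. This raises the question of how wide they have to be.

Tame coverings need no collars \cite[Theorem 6.3.5]{berkovich}. The \'etale
coverings of degree $p$ of an annulus by an annulus were classified by Brezner
and Temkin \cite{bt}. For a disc in place of an annulus, the work of Dwork and
Robba \cite{dr} on algebraic functions gives a loss of radius whose exponent is
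logarithmic in the degree.

The general theorem is due to Gabber (unpublished) and L\"utkebohmert
\cite[Theorem 2.2]{lut}. Ramero \cite[Theorem 2.4.3]{ramero} gave another proof,
which replaces a covering of degree $d$ by its Galois closure, of degree up to
$d!$, and uses the convexity of the discriminant. The theorem underlies the
rigid analytic version of Abhyankar's lemma \cite{lut,dllz} and results on the
cohomology of tubular neighborhoods \cite{ito,kato}. Both published proofs
follow the different along an interval. Cohen, Temkin, and Trushin \cite{ctt}
later described the different on an entire Berkovich curve. To our knowledge the
optimal width has not been determined, even asymptotically.

We show that the width can be bounded in terms of the local degrees alone,
however large the degree of the covering is. Let $N_k=p^k\lfloor d/p^k\rfloor$
be the largest multiple of $p^k$ not exceeding $d$. For all $p$ and $d$, the
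optimal width for coverings with local degrees at most $d$ is
\begin{equation}\label{eq c}
c(d)=\max_{k\ge1}T_k,\qquad\text{where}\qquad T_k=kN_k+\frac12\sum_{i>k}N_i .
\end{equation}
For coverings of degree $d$ we obtain that the optimal width is asymptotic to
$d\log_pd$. It equals $c(d)$ for infinitely many $d$, including all powers of
$p$. For general $d$ we determine it only up to an error $O(d\log\log\log d)$.
The width $c(d)$ also suffices for Abhyankar's lemma in every dimension.

\subsection*{Overview}
In Section \ref{sec diff} we recall the conditions that the different imposes on
the skeleton of a covering. We then follow paths along which the different
increases and find that, away from the collars, the covering consists of annuli
(Section \ref{sec paths}). In Section \ref{sec kummer} we show that these are
Kummer coverings. Section \ref{sec constr} constructs rational functions for
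which the estimates are sharp. The main theorems are in Section \ref{sec opt},
and Section \ref{sec ex} gives numerical values and explicit coverings.

\subsection*{Notation}
Let $K$ be an algebraically closed field of characteristic $0$, complete with
respect to a real valuation $v$ with $v(p)=1$. Analytic spaces are Berkovich
spaces over $K$. We write $\HH(y)$ for the completed residue field of a point
$y$ and $v_y$ for its valuation.

For $-\infty\le a<b\le\infty$ let $A(a,b)$ be the open annulus $a<v(x)<b$. Thus
punctured discs count as annuli. Closed annuli are written $A[a,b]$. The point
at which $\sum a_ix^i$ has valuation $\min_i(v(a_i)+is)$ is denoted by $\eta_s$.
A unit on an open disc has constant valuation. A unit on an open annulus with
coordinate $u$ has the form $\gamma u^n(1+h)$ with $\gamma\in K^\times$,
$n\in\Z$, and $v(h)>0$ everywhere.

A \emph{covering} is a finite \'etale morphism. A covering of an annulus is of
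\emph{Kummer type} if it is a disjoint union of coverings $z^m=x$. Its
\emph{multiplicity} is the largest of the local degrees $[\HH(y):\HH(\eta_s)]$,
taken over all $s$ and all $y$ above $\eta_s$. The multiplicity is at most the
degree. We call $c\ge0$ a \emph{collar width} for a covering of $A(a,b)$ if the
covering is of Kummer type over $A(a+c,b-c)$, or if $b-a\le 2c$.

\begin{example}\label{ex run}
Let $n>0$ be an integer with $k=v(n)\ge1$ and let $x=u^n/(u-1)$. Then
\[
\frac{\dd x}{x}=\frac{(n-1)u-n}{u(u-1)}\,\dd u .
\]
The only critical value other than $0$ and $\infty$ is taken at $u=n/(n-1)$ and
has valuation $kn$. So we obtain a covering of $A(-\infty,kn)$ of degree $n$.
\end{example}

\section{Different}\label{sec diff}

In Sections \ref{sec diff}--\ref{sec kummer} we assume that $v(K^\times)=\R$ and
fix a covering $f:Y\to A[a,b]$ of multiplicity at most $d$, where $a<b$ are
real. Then $Y$ is an affinoid curve with boundary $f^{-1}(\{\eta_a,\eta_b\})$,
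and $\omega=\dd x/x$ has neither zeros nor poles on $Y$.

We use the semistable reduction theorem in the following form (see
\cite[Section 3]{ctt} and \cite{bpr}). There is a finite set $V$ of points of
type 2, containing the boundary, such that $Y\setminus V$ is a disjoint union of
open discs and finitely many open annuli. The points of $V$ and the skeletons of
the annuli are the vertices and edges of a finite graph $\Sigma$, onto which $Y$
retracts. On an edge with coordinate $u$, length is measured by $v(u)$.

We call a vertex \emph{inner} if it is not a boundary point. The branches of $Y$
at an inner vertex $y$ correspond to the closed points of a smooth projective
curve $C_y$ over the residue field, whose genus we denote by $g(y)$. The slope
of the valuation of a function along a branch is the order of its normalized
reduction at the corresponding point. An inner vertex of genus $0$ and valence
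at most $2$ can be omitted from $V$. We therefore assume that
\begin{equation}\label{eq stable}
2g(y)-2+\operatorname{val}(y)\ge1\quad\text{for every inner vertex }y .
\end{equation}

\begin{definition}
Let $y\in Y$ be of type 2. Choose a function $t$ near $y$ with $v_y(t)=0$ whose
reduction is a separating element of the residue field of $\HH(y)$. We set
\[
s(y)=v_y(x),\qquad \delta(y)=v_y(\omega/\dd t).
\]
\end{definition}

The number $\delta(y)$ is the valuation of $\omega$ for the K\"ahler norm, so it
does not depend on $t$. Above the points $\eta_s$ it is the valuation of the
different \cite[Section 2]{ctt}. From now on edges are oriented, and reversing
an edge changes the signs of all slopes on it.

The next two lemmas are versions of the restrictions on the different and of the
local Riemann--Hurwitz formula in \cite[Section 4]{ctt}. The first is an
analogue for annuli of Ore's bound for the different of an Eisenstein polynomial
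\cite{ore}.

\begin{lemma}\label{lem edge}
On each edge $e$ the functions $s$ and $\delta$ are affine, with integer slopes
$n_e$ and $\sigma_e$. Furthermore:
\begin{enumerate}
\item $|n_e|\le d$;
\item $0\le\delta\le v(n_e)$ on $e$;
\item if $\sigma_e=0$ then $\delta=v(n_e)$ on $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a coordinate $u$ such that $v(u)$ increases along $e$. Then
$x=\gamma u^{n_e}(1+h)$. If $n_e\ne0$, the points of $e$ lie above points
$\eta_s$ and have local degree $|n_e|$. This gives (a).

Write $\omega=\left(\sum_ia_iu^i\right)\dd u/u$. The series equals
$n_e+uh'/(1+h)$, and $\delta$ is its valuation, so $\delta\ge0$. It is a unit,
so a single term $a_{\sigma_e}u^{\sigma_e}$ dominates on the whole edge. Since
$\log(1+h)$ is analytic, $\dd h/(1+h)$ has no residue. Hence $a_0=n_e$, and (b)
and (c) follow.
\end{proof}

\begin{lemma}\label{lem vertex}
The function $\delta$ is continuous on $\Sigma$. If $y$ is an inner vertex and
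$e$ runs through the edges starting at $y$, then
\[
\sum_e n_e=0,\qquad \sum_e(\sigma_e-1)=2g(y)-2,\qquad \sum_e\sigma_e\ge1 .
\]
\end{lemma}

\begin{proof}
Let $y$ be a vertex. After scaling by a constant of valuation $-\delta(y)$, the
form $\omega$ reduces to a nonzero rational differential $\tilde\omega$ on the
residue curve. Given a branch $P$ at $y$, choose $t$ reducing to a uniformizer
at $P$. Then $t$ is a coordinate on a thin annulus along this branch, on whose
skeleton $\delta=v(\omega/\dd t)+v(t)$. So $\delta$ is continuous at $y$ along
the branch and has slope $\operatorname{ord}_P\tilde\omega+1$.

If the branch enters an open disc with coordinate $u$, then $x$ and
$\omega/\dd u$ are units on the disc. Hence $s$ has slope $0$ and $\delta$ has
slope $1$ there. The two equations now say that a principal divisor on $C_y$ has
degree $0$ and that the divisor of $\tilde\omega$ has degree $2g(y)-2$. The
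inequality follows from (\ref{eq stable}).
\end{proof}

\begin{example}[Example \ref{ex run} continued]\label{ex run2}
For $a<0<b<kn$ the only inner vertex is the Gauss point of the $u$-line. The
edges from it towards $1$, $\infty$, and $0$ have $(n_e,\sigma_e)$ equal to
$(-1,0)$, $(1-n,0)$, and $(n,1)$. Along the third edge $\delta=s/n$, which
approaches the bound $k$ of Lemma \ref{lem edge} (b) as $s$ approaches $kn$.
\end{example}

\section{Rising Paths}\label{sec paths}

By Lemma \ref{lem edge}, the larger $\delta$ is on an edge, the higher the power
of $p$ that divides $n_e$. We use this to bound the distance
\[
w(y)=\min\{s(y)-a,\;b-s(y)\}
\]
from a point $y\in\Sigma$ to the ends of the annulus.

\begin{definition}
An edge $e$ is \emph{flat} if $\sigma_e=0$, \emph{rising} if $\sigma_e\ge1$, and
\emph{steep} if $\sigma_e\ge2$. The \emph{successors} of $e$ are the edges that
start where $e$ ends, other than the reverse of $e$.
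\end{definition}

\begin{lemma}\label{lem succ}
Let $e$ be an edge with $\sigma_e\ge0$ that ends at an inner vertex $y$.
\begin{enumerate}
\item If $e$ is steep then it has a steep successor.
\item If $e$ has no steep successor, then $g(y)=0$ and all successors $e'$ have
$\sigma_{e'}\ge0$. If in addition $\sigma_e=1$, they all have $\sigma_{e'}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem vertex}, summing over the successors gives
\[
\sum_{e'}(\sigma_{e'}-1)=2g(y)-1+\sigma_e .
\]
In case (a) the right side is positive. In case (b) no term on the left is
positive. So $g(y)=0$ and each term is at least $\sigma_e-1$.
\end{proof}

\begin{proposition}\label{prop path}
Let $y$ be a point of a rising edge $e$, possibly an endpoint.
\begin{enumerate}
\item If $e$ is steep then
$\displaystyle w(y)\le\frac12\int_{\delta(y)}^\infty N_{\lceil t\rceil}\,\dd t$.
\item If $n_e\ne0$ then $w(y)\le c(d)$.
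\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Sigma$ is finite and $\delta$ increases strictly, every path of rising
edges is finite.

(a) By Lemma \ref{lem succ} (a) we can continue $e$ by steep edges to a boundary
point, where $w=0$. We parametrize this path by $t=\delta$. If the point with
parameter $t>0$ lies on the edge $e'$, then by Lemma \ref{lem edge} we have
$p^{\lceil t\rceil}\mid n_{e'}$ and $|n_{e'}|\le d$. Therefore
$|\dd s/\dd t|=|n_{e'}|/\sigma_{e'}\le\frac12N_{\lceil t\rceil}$, and we
integrate.

(b) If $e$ is steep, then (a) gives $w(y)\le\frac12\sum_{i\ge1}N_i\le T_1$. So
let $\sigma_e=1$. Suppose that $e$ ends at an inner vertex and has no steep
successor. Then all its successors $e'$ have $\sigma_{e'}=1$, and
$\sum n_{e'}=n_e$. Hence one of them satisfies $v(n_{e'})\le v(n_e)<\infty$. We
move to this successor and repeat, until we reach a vertex $y'$ that is a
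boundary point or the origin of a steep edge.

Let $e''$ be the last edge used and let $k=v(n_{e''})$. Then
$0<\delta(y')\le k$. On every edge used, the slope of $s$ is divisible by $p^k$,
and so has absolute value at most $N_k$. Together with (a) we get
\[
w(y)\le\delta(y')N_k+\frac12\int_{\delta(y')}^kN_{\lceil t\rceil}\,\dd t
+\frac12\sum_{i>k}N_i .
\]
As $p^k\le|n_{e''}|\le d$, we have both $N_k\ge p^k$ and $N_k>d-p^k$. Thus
$\frac12N_{\lceil t\rceil}\le d/2<N_k$, and the right side is at most $T_k$.
\end{proof}

\begin{corollary}\label{cor annuli}
Let $c=c(d)$ and $b-a>2c$. The preimage of $A(a+c,b-c)$ is a disjoint union of
open annuli, the skeleton of each of which lies in a flat edge.
\end{corollary}

\begin{proof}
Suppose that there are vertices with $w>c$, and choose such a vertex $y$ with
$\delta(y)$ maximal. It is inner, so by Lemma \ref{lem vertex} a rising edge $e$
starts at $y$. If $n_e=0$, the other end of $e$ contradicts the choice of $y$.
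If $n_e\ne0$, we contradict Proposition \ref{prop path} (b).

So there is no such vertex. Since $s$ factors through the retraction onto
$\Sigma$, the preimage consists of subannuli belonging to edges with $n_e\ne0$.
By Proposition \ref{prop path} (b), neither such an edge nor its reverse is
rising.
\end{proof}

\section{Kummer Coordinates}\label{sec kummer}

An annulus with constant different need not be a Kummer covering, as
$z^p=x(1+x)$ over $A(0,\infty)$ shows. To extract roots of $x$ without widening
the collars, we integrate $\omega$ on a region of genus $0$ that may extend
beyond the given edge.

\begin{proposition}\label{prop root}
Let $y$ be an interior point of a flat edge $e$ with $w(y)>c(d)$, and let
$m=|n_e|$. Then $x$ is an $m$-th power on an open subannulus of $e$ whose
skeleton contains $y$.
\end{proposition}

\begin{proof}
Let $j=v(m)=\delta(y)$. It suffices to find a $p^j$-th root of $x$. Indeed, this
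root has the form $\gamma u^{\pm m/p^j}(1+h)$, and $1+h$ has roots of every
order prime to $p$. So we assume $j\ge1$. Set $\rho=1/(p-1)$.

Consider a path in $\Sigma$ without backtracking that starts at $y$ and has
length at most $\rho$. Suppose that it meets a boundary point or the origin of a
steep edge, and let $y'$ be the first such point. By Lemma \ref{lem succ} (b),
$\delta$ does not decrease between $y$ and $y'$, so $\delta\ge1$ there. By
Lemma \ref{lem edge} the slopes of $s$ on this part of the path have absolute
value at most $N_1$. Proposition \ref{prop path} (a) then gives
\[
w(y)\le\rho N_1+w(y')\le N_1+\frac12\sum_{i>1}N_i=T_1 ,
\]
contrary to our assumption. Hence, by Lemma \ref{lem succ} (b), all vertices on
such paths are inner and of genus $0$, and $\delta$ does not decrease on any
edge that continues the path. As $\Sigma$ is finite, there is $\rho'>\rho$ such
that all vertices within distance $\rho'$ of $y$ are inner and of genus $0$, and
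$\delta\ge j$ within this distance.

The assertion is not affected by passing to the universal topological covering
of the component of $y$, whose skeleton is a locally finite tree. There, let $W$
be the set of points that retract to the open ball of radius $\rho'$ about $y$.
Gluing a disc to each of the finitely many ends of $W$ gives a smooth proper
curve. Its skeleton is a tree with vertices of genus $0$, so it is $\PP^1$.
Choose a coordinate $u$ on it such that $y$ is the Gauss point and $\infty$
retracts to $y$. Then $W$ is the complement of finitely many disjoint discs
$v(u-a_i)\ge\rho'$ with $v(a_i)\ge0$.

The Mittag-Leffler decomposition \cite[Section 2.2]{fvdp} expresses $\omega$ on
$W$ as the sum of its principal parts at these discs:
\[
\omega=\sum_i\sum_{l\ge0}b_{i,l}\,(u-a_i)^{-l}\frac{\dd u}{u-a_i}.
\]
The $b_{i,l}$ are Laurent coefficients of $\omega$ on the $i$-th end of $W$.
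Since $\delta\ge j$ there, we have $v(b_{i,l})\ge j+l\rho'$. As in
Lemma \ref{lem edge}, the residues $b_{i,0}$ are integers. They are divisible by
$p^j$, and their sum is $0$ because $\omega$ is regular at $\infty$.

Let $U\subset W$ be the connected open set on which $v(u-a_i)<\rho'-\rho$ for
all $i$. It contains a subannulus of $e$ around $y$. The series
\[
H=-\sum_i\sum_{l\ge1}\frac{b_{i,l}}{l\,p^j}\,(u-a_i)^{-l}
\]
converges on $U$, and each term has valuation greater than $l\rho-v(l)\ge\rho$.
Thus $\exp H$ is analytic on $U$, and
$z=\exp(H)\prod_i(u-a_i)^{b_{i,0}/p^j}$ is a unit on $U$ with
$p^j\,\dd z/z=\omega$. It follows that $x/z^{p^j}$ is constant.
\end{proof}

\section{Constructing Coverings}\label{sec constr}

We drop the assumption on $v(K^\times)$ and show that the bound of
Proposition \ref{prop path} cannot be improved. A path close to the bound must
keep $\sigma_e=2$ while $n_e$ runs through the numbers $N_i$. By
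Lemma \ref{lem vertex}, changing $n_e$ by attaching a flat edge increases
$\sigma_e$ by $1$. To avoid this we first let the path fork into edges of slopes
$2$ and $1$, and attach the flat edge to the second of these.

Realizing a labeled graph by a wild covering is a familiar method
\cite{gm,bt}. In our case it comes down to prescribing the residues of a
rational differential.

Fix integers $n_0>n_1>\dots>n_r>0$ whose valuations $k_j=v(n_j)$ satisfy
$1\le k_0<\dots<k_r$, and a rational number $0<\varepsilon<1$.

\begin{definition}\label{def tree}
We define a finite rooted tree $\mathcal T$. Each edge has a label $(n,\sigma)$.
Each vertex $q$ has a \emph{height} and, unless it is a fork, a \emph{residue}
$m_q$. The root has height $0$ and residue $-1$, and one edge, labeled
$(n_0,1)$, starts at it.
\begin{enumerate}
\item This edge ends at height $k_0$. If $r=0$, it ends in a \emph{leaf} with
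residue $n_0$. Otherwise it ends in a \emph{bend} with residue $n_0-n_1$, which
is followed by an edge $(n_1,2)$.
\item For $1\le j<r$, an edge $(n_j,2)$ ends at height $k_j-\varepsilon$ in a
\emph{fork}, which is followed by edges $(n_{j+1},2)$ and $(n_j-n_{j+1},1)$. The
second of these ends at height $k_j$ in a bend with residue $n_j-2n_{j+1}$,
which is followed by an edge $(n_{j+1},2)$.
\item An edge $(n_r,2)$ ends at height $k_r$ in a leaf with residue $n_r$.
\end{enumerate}
The length of an edge $(n,\sigma)$ is its gain in height divided by $\sigma$.
\end{definition}

See Figure \ref{fig tree} for an example. By construction $v(m_q)$ is the height
of $q$, and the residues beyond an edge $(n,\sigma)$ add up to $n$.

\begin{figure}
\begin{center}
\begin{tikzpicture}
\draw[thick] (0,0) -- node[above] {$(112,1)$} (3,0)
  -- node[above] {$(96,2)$} (5.5,0) -- node[above=2pt] {$(64,2)$} (11,1);
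\draw[thick] (5.5,0) -- node[below left] {$(32,1)$} (8,-1)
  -- node[above] {$(64,2)$} (11,-1);
\filldraw (0,0) circle (2pt) node[below] {$-1$}
  (3,0) circle (2pt) node[below] {$16$}
  (5.5,0) circle (2pt)
  (8,-1) circle (2pt) node[below] {$-32$}
  (11,1) circle (2pt) node[below] {$64$}
  (11,-1) circle (2pt) node[below] {$64$};
\end{tikzpicture}
\end{center}
\caption{The tree $\mathcal T$ with its labels and residues for $p=2$ and
$(n_0,n_1,n_2)=(112,96,64)$.}\label{fig tree}
\end{figure}

We embed $\mathcal T$ in the projective line with coordinate $u$. For each
vertex $q$ choose $\tau_q\in K$ whose valuation is the distance from the root to
$q$. Give the root the center $0$. Every other vertex has the same center as its
parent, except that the second child of a fork $q$ with center $a_q$ has center
$a_q+\tau_q$. We identify $q$ with the Gauss point of the disc
$v(u-a_q)\ge v(\tau_q)$.

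For each vertex $q$ that is not a fork, let $\xi_q\in K$ be a parameter with
$v(\xi_q)=0$. Set
\[
\lambda_q=1\ \text{ at the root},\qquad
\lambda_q=a_q+\xi_q\tau_q\ \text{ at a bend},\qquad
\lambda_q=a_q\ \text{ at a leaf}.
\]
Let $Z$ be the multiset to which each leaf $q$ contributes $a_q+\xi_q\tau_q$
and, if its edge has $\sigma=2$, also $a_q+\tau_q$. We consider
\[
\omega_\xi=\xi_{\mathrm{root}}\,
\frac{\prod_{z\in Z}(u-z)}{\prod_q(u-\lambda_q)}\,\dd u .
\]

\begin{lemma}\label{lem res}
The form $\omega_\xi$ has a simple pole at $\infty$. The parameters can be
chosen such that its residue at $\lambda_q$ is $m_q$ for all $q$.
\end{lemma}

\begin{proof}
By induction from the leaves, the number of zeros minus the number of poles
contributed by the vertices beyond an edge $(n,\sigma)$ is $\sigma-1$. Applied
to the first edge, this shows that the pole at $\infty$ is simple. It also shows
that $v(\omega_\xi/\dd u)$, which is $0$ at the root, has slope $\sigma-1$ along
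an edge $(n,\sigma)$. Hence $v_q(\omega_\xi/\dd u)+v(\tau_q)$ is the height of
$q$. The disc $v(u-\lambda_q)>v(\tau_q)$ contains no zero and no other pole. So
the residue $R_q$ at $\lambda_q$ has valuation equal to the height of $q$, which
is $v(m_q)$.

Apart from $\xi_{\mathrm{root}}$, the residue $R_q$ is a product of factors
$(\lambda_q-z)^{\pm1}$, where $z$ is a zero or pole contributed by some vertex
$q'$. We determine their leading terms. If $q$ is the root, these are all $1$.
Otherwise there are four cases.
\begin{itemize}
\item If the paths to $q$ and $q'$ separate at a fork $q''$, the leading term is
$\pm\tau_{q''}$.
\item If $q'$ precedes $q$, it is $-\xi_{q'}\tau_{q'}$, or $-1$ if $q'$ is the
root.
\item If $q$ precedes $q'$, then $q$ is a bend and the leading term is
$\xi_q\tau_q$. The exponents of these factors add up to $1$, since the edge
following a bend has $\sigma=2$.
\item If $q'=q$, then $q$ is a leaf, and the factors are $-\xi_q\tau_q$ and
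possibly $-\tau_q$.
\end{itemize}
Therefore
\[
R_q/m_q=\gamma_q\,\xi_q\,M_q\,(1+h_q),
\]
where $\gamma_q$ is a constant of valuation $0$, $M_q$ is a Laurent monomial in
the parameters of the vertices preceding $q$, and $h_q$ is analytic of supremum
norm less than $1$ on the affinoid torus of parameters. Over the residue field
the system $R_q/m_q=1$ is triangular. It has a unique solution in the torus, and
the Jacobian there is invertible. Hensel's lemma lifts this solution to $K$.
\end{proof}

\begin{proposition}\label{prop constr}
Let
\[
0<b<B=k_0n_0+\frac12\sum_{j=1}^r(k_j-k_{j-1})\,n_j .
\]
There is a covering of $A(-\infty,b)$ of multiplicity at most $n_0$ that has no
collar width less than $b$. If $r\le1$, it can be chosen of degree $n_0$.
\end{proposition}

\begin{proof}
Choose $\xi$ as in Lemma \ref{lem res} and let $x=\prod_q(u-\lambda_q)^{m_q}$.
The form $\dd x/x-\omega_\xi$ has at most one simple pole and no other poles, so
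it is $0$. Thus the critical values of $x$ other than $0$ and $\infty$ are the
$x(z)$ with $z\in Z$.

If the leaf $q$ contributes $z$, then $v(x(z))=v_q(x)$, since the disc
$v(u-z)>v(\tau_q)$ contains no zero or pole of $x$. At the root $v(x)=0$. Along
an edge $(n,\sigma)$ it grows by $n/\sigma>0$ per unit of height. On every path
from the root to a leaf this rate is $n_0$ at heights below $k_0$, and it is
$n_j/2$ at heights between $k_{j-1}$ and $k_j-\varepsilon$. So
$v(x(z))\ge B-\varepsilon rn_0$. For small $\varepsilon$ this is at least $b$,
and $x$ defines a covering of $A(-\infty,b)$.

The points above the $\eta_s$ lie on the union of $\mathcal T$, the rays from
the vertices $q$ to the $\lambda_q$, and the ray from the root to $\infty$. The
local degree at such a point is the sum of the positive outgoing slopes of
$v(x)$. There are at most three nonzero slopes and their sum is $0$, so the
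local degree is the largest of their absolute values. Each of these is a label
$n$, a number $|m_q|$, or $n_0-1$, and hence is at most $n_0$.

The root lies above $\eta_0$, and $v(x)$ is nonconstant along three of its
branches. No point of a Kummer covering has more than two such branches. So no
number less than $b$ is a collar width. Finally, if $r\le1$ the positive
residues add up to $n_0$ and $x$ has a pole at $\infty$, so $x$ has degree
$n_0$.
\end{proof}

\begin{example}[Example \ref{ex run2} continued]
For $r=0$ the construction returns $x=u^n/(u-1)$. Every collar width of this
covering of $A(-\infty,kn)$ is at least $kn$.
\end{example}

\section{Optimal Collars}\label{sec opt}

We now combine the estimates with the construction.

\begin{theorem}\label{theo main}
Let $c(d)$ be as in Equation (\ref{eq c}).
\begin{enumerate}
\item The number $c(d)$ is a collar width for every covering of an open annulus
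that has multiplicity at most $d$.
\item No smaller nonnegative number has this property, even for coverings of
punctured discs.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A covering of degree $D$ is of Kummer type if and only if it splits
completely over the connected cyclic covering $x=z^{D!}$. This can be tested on
an exhaustion by subannuli. It can also be tested over a larger complete
algebraically closed field, since such an extension preserves connected
components. The multiplicity does not increase in either step. So it suffices to
show, in the setting of Section \ref{sec diff}, that $f$ is of Kummer type over
$A(a+c(d),b-c(d))$.

Let $W$ be one of the annuli in Corollary \ref{cor annuli} and let $m$ be its
degree. By Proposition \ref{prop root}, its skeleton is covered by open
intervals over whose subannuli $x$ has an $m$-th root. On an overlap two such
roots differ by a constant root of unity. As an interval is simply connected,
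they can be adjusted to glue to a function $z$ on $W$ with $z^m=x$. The slope of
$v(z)$ is $\pm1$, so $z$ is a coordinate on $W$.

(b) If $d<p$ then $c(d)=0$. Otherwise $c(d)=T_k$ for some $k$ with $N_k>0$. Let
$n_0>\dots>n_r$ be the distinct nonzero numbers among $N_k,N_{k+1},\dots$. Then
$k_j=v(n_j)$ is the largest index $i$ with $N_i=n_j$. Hence
$k\le k_0<\dots<k_r$, and in Proposition \ref{prop constr} we have
$B=T_{k_0}\ge T_k$. The annulus $A(-\infty,b)$ is a punctured disc with
coordinate $1/x$.
\end{proof}

\subsection*{Coverings of Given Degree}
Let $\cdeg(d)$ be the infimum of the numbers that are collar widths for all
coverings of open annuli of degree $d$. Since trivial sheets can be added, we
may equally allow all degrees up to $d$.

\begin{theorem}\label{theo deg}
Let $d\ge p$, $L=\log_pd$, and $\kappa=\lfloor L\rfloor$.
\begin{enumerate}
\item For $1\le k\le l\le\kappa$ we have
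$kN_k+\frac12(l-k)N_l\le\cdeg(d)\le c(d)\le\kappa d$. In particular
$\cdeg(d)=\kappa d$ if $p^\kappa\mid d$.
\item If $c(d)=T_k$ for some $k\ge\kappa-1$, then $\cdeg(d)=c(d)$. This is the
case if $p^{\kappa-1}\mid d$, and also if $\kappa\le(p+5)/2$.
\item We have $\cdeg(d)\ge d\,(L-\log_pL-2)$ and
\[
c(d)-\cdeg(d)\le d+\frac d2\log_p(2\log_pL+5).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The second inequality follows from Theorem \ref{theo main}. The third holds
because $N_i\le d$, and $N_i=0$ for $i>\kappa$. For the first we use
Proposition \ref{prop constr} with $n_0=N_k$. If $N_k=N_l$, we take $r=0$ and
get $B\ge lN_k$. Otherwise we take $r=1$ and $n_1=N_l$, so that
$k\le k_0<l\le k_1$. The expression $k_0n_0+\frac12(k_1-k_0)n_1$ increases with
$k_0$ and with $k_1$, which gives the claim.

(b) The first statement is (a) with $l=\kappa$. For $1\le k\le\kappa-2$ we have
\[
T_k-T_{k+1}=k(N_k-N_{k+1})-\tfrac12N_{k+1}
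\le(\kappa-2)(p-1)p^{\kappa-2}-\tfrac12p^\kappa .
\]
If $p^{\kappa-1}\mid d$, then $N_k=N_{k+1}$ and the middle expression is
negative. If $\kappa\le(p+5)/2$, the right side is negative.

(c) Let $i=\lfloor L-\log_pL\rfloor$, so that $0\le i\le\kappa$ and
$N_i>d-p^i\ge d-d/L$. Then (a) gives $\cdeg(d)\ge iN_i\ge d(i-1)$, which implies
the first inequality.

Now let $c(d)=T_k$ and $t=L-k\ge0$. As $T_k\le d(L-t/2)$, the first inequality
yields $t\le2\log_pL+4$. We apply (a) with
$l=\max\{k,\lfloor L-\log_p(t+1)\rfloor\}$ and obtain
\[
c(d)-\cdeg(d)\le\frac12\sum_{k<i\le l}(N_i-N_l)+\frac12\sum_{i>l}N_i
\le\frac12(l-k)p^l+\frac12(L-l)d .
\]
Here $(l-k)p^l\le td/(t+1)$ and $L-l\le\log_p(t+1)+1$.
\end{proof}

\subsection*{Puiseux Series and Abhyankar's Lemma}
We end with quantitative forms of two standard consequences of the Riemann
existence theorem. For the qualitative form of the second see \cite{lut,dllz}.

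\begin{corollary}\label{cor puiseux}
Let $F\in K[x,t]$ be monic of degree $d$ in $t$, and suppose that its
discriminant has no zero in $A(a,\infty)$. Then all Puiseux series roots of $F$
at $x=0$ converge for $v(x)>a+c(d)$.
\end{corollary}

\begin{proof}
The curve $F=0$ is a covering of $A(a,\infty)$ of degree $d$. Each of its
components over $A(a+c(d),\infty)$ is a punctured disc with coordinate
$x^{1/m}$. The function $t$ is bounded near the puncture because $F$ is monic.
So it is a power series in $x^{1/m}$ that converges on the whole disc. These
series and their conjugates are the $d$ roots of $F$.
\end{proof}

\begin{corollary}
Let $S$ be a good $K$-analytic space and let $Y$ be a covering of degree $d$ of
$S\times\prod_{i=1}^rA(a_i,b_i)$, where $b_i-a_i>2c(d)$. After restriction to
$S\times\prod_iA(a_i+c(d),b_i-c(d))$ and the substitution $x_i=z_i^{d!}$, it
becomes the pullback of a covering of $S$.
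\end{corollary}

\begin{proof}
By induction we may assume $r=1$. Fix a $K$-point $z_0$ of the shrunken annulus
with coordinate $z_1$, and let $X$ be a closed subannulus containing it. Let
$Y'$ be the induced covering of $S\times X$ and $Y_0$ its restriction to
$S\times\{z_0\}$.

By Theorem \ref{theo main}, $Y'$ splits over each geometric point of $S$. Each
idempotent of such a splitting can be approximated by a function $h$ on $Y'$
defined over an \'etale neighborhood $U$ of the point. Since $X$ is compact, we
can shrink $U$ so that it is connected and $v(h^2-h)>0$ everywhere above it.
Then the locus $v(h-1)>0$ is open and closed, and has degree $1$ over
$U\times X$. So $Y'$ splits over $U\times X$.

Hence, \'etale locally on $S$, there is an isomorphism $Y'\cong Y_0\times X$
that is the identity at $z_0$. It is unique because $X$ is geometrically
connected. So these isomorphisms glue over $S$ and are compatible as $X$ grows.
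\end{proof}

\section{Examples}\label{sec ex}

The number $c(d)$ depends only on $p$ and $\lfloor d/p\rfloor$. Its first values
are listed in Figure \ref{fig values}. By Theorem \ref{theo deg} (b), all of
them are also the values of $\cdeg(d)$.

\begin{figure}[ht]
\begin{center}
\renewcommand\arraystretch{1.1}
\begin{tabular}{c|ccccccccc}
$\lfloor d/p\rfloor$&1&2&3&4&5&6&7&8&9\\\hline
$p=2$&2&8&8&24&24&28&28&64&64\\
$p=3$&3&6&18&18&39/2&36&36&36&81\\
$p=5$&5&10&15&20&50&50&50&105/2&115/2
\end{tabular}
\end{center}
\caption{The optimal collar width $c(d)$.}\label{fig values}
\end{figure}

\begin{example}
Let $d=mp^k$ with $1\le m<p$ and $k\ge1$, so that $c(d)=kd$. The only nonzero
root of the discriminant of $F=t^d-t^{d-1}+x$ is $(d-1)^{d-1}/d^d$, which has
valuation $-kd$. The root $1-x+\cdots\in\Z[[x]]$ of $F$ does not reduce to a
polynomial modulo $p$, as a comparison of degrees shows. So it converges exactly
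for $v(x)>0$, and Corollary \ref{cor puiseux} is sharp for these $d$.
\end{example}

\begin{example}
Let $p=3$ and $d=15$. The best lower bound from Example \ref{ex run} is $18$,
obtained for $n=9$. For
\[
x=\frac{u^9(8u+15)^6}{u-1}
\]
the zeros of $\dd x/x$ are the roots of $112u^2-135$. They have valuation $3/2$,
so the corresponding critical values have valuation $9\cdot\frac32+6=39/2$. This
covering attains $c(15)=39/2$.
\end{example}

\begin{example}
Let $p=2$ and $d=112$. Then $c(d)=T_4=528$. The tree in Figure \ref{fig tree}
gives
\[
x=\frac{(u-\lambda)^{16}\,u^{64}\,(u-\tau)^{64}}{(u-1)(u-\mu)^{32}}
\]
with $v(\lambda)=4$, $v(\tau)=(9-\varepsilon)/2$, and
$v(\mu-\tau)=(9+\varepsilon)/2$. All its critical values other than $0$ and
$\infty$ have valuation $528-16\varepsilon$. The covering has multiplicity
$112$, but its degree is $144$. For coverings of degree $112$,
Theorem \ref{theo deg} gives only $512\le\cdeg(112)\le528$.
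\end{example}

\end{document}
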